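\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\state}[2]{\medskip\par\noindent{\bf #1} {\it #2}\par\medskip}

\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\AM}{\mathcal M^{\omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\seq}[1]{\boldsymbol{#1}}
\newcommand{\ulim}{\lim\nolimits_\omega}

\begin{document}

\title{Random walls and dimension for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock and Minsky that, in every asymptotic cone of a mapping class group, the largest dimension of a locally compact subset is the largest rank of an abelian subgroup. We cut the group by walls coming from curve complexes, choose some of the walls at random, and count the pieces with the Sauer--Shelah lemma. The Brock--Farb Rank Conjecture follows, and the same argument treats the Weil--Petersson metric.
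\end{abstract}

\maketitle

Quasi-flats in a finitely generated group become bi-Lipschitz copies of Euclidean space in its asymptotic cones, so their dimension can be bounded by topological means. Let $S$ be a compact connected orientable surface of genus $g$ with $p$ boundary components. For its mapping class group $\MCG(S)$, Behrstock and Minsky \cite{BM1} found the sharp bound. Our purpose is to give a simpler proof of their result.

\state{Dimension Theorem.}{In every asymptotic cone of $\MCG(S)$, the largest topological dimension of a locally compact subset equals the largest rank of an abelian subgroup of $\MCG(S)$.}

When $S$ has negative Euler characteristic this rank is $3g-3+p$, by Birman--Lubotzky--McCarthy \cite{BLM}. The \emph{geometric rank} of a space is the largest $k$ such that $\Z^k$ embeds in it quasi-isometrically. The Dimension Theorem yields the following statement, conjectured by Brock and Farb \cite{BF} and proved in \cite{BM1} and by Hamenst\"adt \cite{Ham}.

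\state{Rank Theorem.}{The largest rank of an abelian subgroup of $\MCG(S)$ is also its geometric rank.}

Leaving out annuli, we recover the remaining two results of \cite{BM1}.

\state{Dimension and Rank Theorems for Teichm\"uller space.}{Suppose $3g-3+p\ge1$, and give the Teichm\"uller space of $S$ the Weil--Petersson metric. Its geometric rank, and the largest dimension of a locally compact subset of any of its asymptotic cones, both equal $\lfloor (3g+p-2)/2\rfloor$.}

The proof in \cite{BM1} finds $\R$-trees in the cone, retracts the cone onto them to obtain separating sets, and inducts on the surface. Hamenst\"adt works with train tracks. Eskin--Masur--Rafi \cite{EMR} obtain the rank theorems by coarse differentiation. The simplest proof of the Dimension Theorem that we know of is Bowditch's \cite{Bow1}. It starts from the centroid of \cite{BM2}, whose construction uses the consistency theorem of \cite{BKMM}. It then shows that the centroid is a coarse median, deduces that the cone is a locally convex topological median algebra of finite rank, and develops the dimension theory of such algebras.

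The proof below needs no consistency theorem, medians, cube complexes, hierarchy paths or product regions, and there is no induction. Its geometric input is the list of standard estimates for subsurface projections in Theorem~\ref{background thm}. The other ingredients are two classical facts: the Sauer--Shelah lemma, and Szpilrajn's inequality between topological and Hausdorff dimension.

Several of the ideas are borrowed. Walls pulled back from curve complexes were used by Behrstock--Hagen--Sisto \cite{BHS2} to cubulate hulls of finite sets; see also \cite{Bow2} and the curtains of \cite{Zal}. Ours are a version of their walls for a set of two points, and the case division in Proposition~\ref{crossing} is the usual one in that subject. The sampling argument in Lemma~\ref{sampling} is Dudley's \cite{Dud}, with one extra exceptional event. For median algebras, Megrelishvili \cite{Meg} identifies rank with a Vapnik--Chervonenkis dimension, and for coarse median spaces Niblo--Wright--Zhang \cite{NWZ} relate rank to polynomial growth of intervals. What we have not seen before is the use of sampling to bound the dimension of a cone. Its advantage is that the unwanted crossings of walls need only be rare, so no exact model of the space has to be built.

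\subsection*{Outline of the proof}

Let $r=3g-3+p$, and use the marking graph as a model for the group. Section~\ref{background} collects the results that we quote.

In Section~\ref{walls} we associate to two markings $a,b$ a family of about $d(a,b)$ walls. Each wall splits the marking graph in two and belongs to a subsurface. Any one marking is near only boundedly many walls of the family.

In Section~\ref{crossings} we show that two walls can cross only if their subsurfaces are disjoint, or if one of them is near a certain marking attached to the other. If this last possibility does not occur among $m$ walls, then no $r+1$ of them cross pairwise, and they cut the graph into at most $(m+1)^r$ pieces.

In Section~\ref{dimension} we choose the $m$ walls at random from very large families, which makes that possibility improbable. We conclude that on a compact subset of the cone, the probability of being separated by a wall is a compatible metric of Hausdorff dimension at most $r$. Section~\ref{pants} deals with Teichm\"uller space.

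\section{Background}\label{background}

\subsection{Surfaces}

Write $\xi(S)=3g-3+p$ for the complexity of $S$. Isotopies are not required to fix the boundary pointwise. A sphere with at most three holes has finite mapping class group, and the closed torus has the same group as the one-holed torus. We may therefore assume $\xi(S)\ge1$.

A \emph{domain} is an isotopy class of connected essential subsurfaces of $S$, other than a pair of pants or a peripheral annulus. We count $S$ as a domain. Two domains are \emph{disjoint} if they are distinct and have disjoint representatives. Two distinct domains that are not disjoint are either \emph{nested}, written $V\subsetneq W$, or else are said to \emph{overlap}. Nested domains have different complexities.

Let $r$ be the largest size of a family of pairwise disjoint domains. Choosing an essential curve in each member of such a family (the core, for an annulus) gives a multicurve. Hence $r=\xi(S)$, attained by the annuli about a pants decomposition.

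\subsection{Subsurface projections}

Let $(\MM,d)$ be the vertex set of the marking graph of Masur--Minsky \cite{MM2}, with the path metric. A marking consists of a pants decomposition, its \emph{base}, and a transversal for each base curve. The group $\MCG(S)$ acts properly and cocompactly on this connected graph, and so is quasi-isometric to $\MM$.

Each domain $W$ has a curve graph $\CC(W)$, with metric $d_W$. A marking $x$ projects to a nonempty subset of $\CC(W)$ of uniformly bounded diameter, and we fix a vertex $\pi_W(x)$ of this subset. If $V\subsetneq W$ or $V$ overlaps $W$, we likewise fix a vertex $\pi_W(\partial V)$ in the projection of $\partial V$. We omit $\pi_W$ from formulas that take place in $\CC(W)$. The Gromov product there is
\[
(u|v)_y=\tfrac12\bigl(d_W(u,y)+d_W(v,y)-d_W(u,v)\bigr).
\]
It is nonnegative and $1$-Lipschitz in each variable.

\begin{theorem}[Masur--Minsky, Behrstock]\label{background thm}
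There is an integer $E\ge1$, depending only on $S$, such that the following hold for all domains $V,W$ and markings $x,y$.
\begin{enumerate}
\item \emph{Hyperbolicity.} $(u|v)_c\ge\min\{(u|q)_c,(q|v)_c\}-E$ for all vertices $u,v,q,c$ of $\CC(W)$.
\item \emph{Projections are Lipschitz.} If $d(x,y)=1$ then $d_W(x,y)\le E$.
\item \emph{Behrstock's inequality.} If $V$ and $W$ overlap, then $d_W(x,\partial V)\le E$ or $d_V(x,\partial W)\le E$.
\item \emph{Bounded geodesic image.} If $V\subsetneq W$ and $(x|y)_{\partial V}>E$ in $\CC(W)$, then $d_V(x,y)\le E$.
\item \emph{Distance formula.} For each sufficiently large $K$ there is $C>0$, depending only on $K$ and $S$, such that
\[
d(x,y)\le C+C\sum_{W:\ d_W(x,y)\ge K}d_W(x,y).
\]
\end{enumerate}
\end{theorem}

Part (1) is the main theorem of \cite{MM1}, with \cite[\S2.4]{MM2} for annuli. Part (3) is \cite[Theorem 4.3]{Beh}. Parts (2), (4) and (5) come from Lemma 2.5, Theorem 3.1 and Theorem 6.12 of \cite{MM2}. For (4), note that every geodesic from $\pi_W(x)$ to $\pi_W(y)$ stays at distance at least $(x|y)_{\partial V}$ from $\pi_W(\partial V)$; the statement for markings is also recorded in \cite[\S11]{BHS1}.

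After increasing $E$ we also have the following elementary fact.

\begin{lemma}\label{anchor}
For every domain $W$ and vertex $c\in\CC(W)$ there is a marking $z$ such that $d_W(z,c)\le E$, and $d_V(z,\partial W)\le E$ whenever $W\subsetneq V$ or $W$ overlaps $V$.
\end{lemma}

\begin{proof}
The second condition holds for any marking whose base contains the essential curves of $\partial W$. If $W$ is not an annulus, put $c$ in the base as well. If $W$ is an annulus, apply a suitable power of the Dehn twist about its core. This twist preserves the base and acts coboundedly on $\CC(W)$.
\end{proof}

\subsection{Asymptotic cones}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, scales $s_n\to\infty$ and basepoints $o_n\in\MM$. The asymptotic cone $\AM$ consists of the sequences $\seq x=(x_n)$ with $\ulim d(x_n,o_n)/s_n<\infty$, with distance
\[
d(\seq x,\seq y)=\ulim d(x_n,y_n)/s_n,
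\]
where sequences at distance zero are identified. Every asymptotic cone of $\MCG(S)$ is bi-Lipschitz equivalent to such a space.

\subsection{Counting and dimension}

A family $\mathcal F$ of sets \emph{shatters} a set $I$ if every subset of $I$ has the form $F\cap I$ with $F\in\mathcal F$.

\begin{theorem}[Sauer \cite{Sau}, Shelah \cite{She}]\label{sauer}
A family of subsets of $\{1,\dots,m\}$ which shatters no set of size $r+1$ has at most $\sum_{i\le r}\binom mi\le(m+1)^r$ members.
\end{theorem}

\begin{theorem}[Szpilrajn \cite{Szp}; see {\cite[Chapter VII]{HW}}]\label{szpilrajn}
The topological dimension of a compact metric space is at most its Hausdorff dimension.
\end{theorem}

\section{Walls}\label{walls}

Let $a,b\in\MM$. A \emph{wall} of $(a,b)$ is a pair $w=(W,t)$, where $W$ is a domain and $t$ is an integer with
\[
8E\le t\le d_W(a,b)-8E.
\]
The set of these walls is denoted $\HH(a,b)$. We regard $(a,b)$ as part of the data of $w$. Define a $1$-Lipschitz function on $\CC(W)$ by
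\[
h_w(u)=(u|b)_a-t,
\]
and for a marking $x$ put $h_w(x)=h_w(\pi_W(x))$. The two \emph{sides} of $w$ are $\{h_w>0\}$ and $\{h_w\le0\}$, and $w$ \emph{separates} two points if they lie on different sides. In that case
\begin{equation}\label{sep}
|h_w(u)|\le d_W(u,v)\qquad\text{for the separated points $u,v$.}
\end{equation}
Since $h_w(a)\le-8E$ and $h_w(b)\ge8E$, every wall of $(a,b)$ separates $a$ from $b$.

We say that a marking $x$ is \emph{near} $w$ if $|h_w(x)|\le5E$.

\begin{lemma}\label{near}
There is a constant $B=B(S)$ such that, for all $a,b,x\in\MM$, the marking $x$ is near at most $B$ walls of $\HH(a,b)$.
\end{lemma}

\begin{proof}
Call a domain $W$ \emph{active} if $x$ is near some wall $(W,t)\in\HH(a,b)$. As $h_w$ is $1$-Lipschitz, the projections of $a$, $b$ and $x$ to an active domain are pairwise at least $3E$ apart.

Suppose that two active domains $V,W$ overlap. By Behrstock's inequality, each of $a,b,x$ is within $E$ of $\partial V$ in $\CC(W)$, or within $E$ of $\partial W$ in $\CC(V)$. Two of the three markings satisfy the same alternative. They are then at most $2E$ apart in $\CC(W)$ or in $\CC(V)$, a contradiction.

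It follows that active domains of equal complexity are pairwise disjoint. At most $\xi(S)+1$ complexities occur, so there are at most $(\xi(S)+1)r$ active domains. For each of them, $x$ is near $(W,t)$ for at most $10E+1$ values of $t$.
\end{proof}

\begin{lemma}\label{count}
There is a constant $A=A(S)>0$ such that for all $a,b,x,y\in\MM$:
\begin{enumerate}
\item at most $B\,d(x,y)$ walls of $\HH(a,b)$ separate $x$ from $y$, and in particular $\HH(a,b)$ is finite;
\item $d(a,b)\le A\,|\HH(a,b)|+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat adjacent $x$ and $y$. A wall separating them has $|h_w(x)|\le E$, by \eqref{sep} and Theorem~\ref{background thm}(2). So $x$ is near it, and Lemma~\ref{near} applies.

For (2), use the distance formula with a threshold $K\ge32E$. Each domain $W$ appearing in the sum carries $d_W(a,b)-16E+1\ge\frac12d_W(a,b)$ walls, so $A=2C$ will do.
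\end{proof}

\section{Crossing walls}\label{crossings}

For each wall $w=(W,t)\in\HH(a,b)$ we make two choices, once and for all. Its \emph{center} $c_w$ is a vertex at distance $t$ from $\pi_W(a)$ on a geodesic of $\CC(W)$ from $\pi_W(a)$ to $\pi_W(b)$. Thus $h_w(c_w)=0$. Its \emph{anchor} $z_w$ is a marking given by Lemma~\ref{anchor} for $W$ and $c_w$.

The first lemma says that to pass from one side of a wall to the other, a geodesic must go close to the center.

\begin{lemma}\label{center}
Let $w=(W,t)$ be a wall with center $c$. If $w$ separates $u,v\in\CC(W)$ and $|h_w(v)|>2E$, then
\[
(u|v)_c\le2E\qquad\text{and}\qquad(u|c)_v\ge|h_w(v)|-2E.
\]
\end{lemma}

\begin{proof}
Expanding the definitions gives $h_w(y)=(y|b)_c-(y|a)_c$ for every $y\in\CC(W)$. Interchanging $a$ and $b$ changes the sign of this expression, so we may assume $h_w(u)\ge0$ and $h_w(v)<-2E$. Then $(u|a)_c\le(u|b)_c$ and $(v|a)_c>2E$. Using hyperbolicity twice,
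\[
(u|a)_c\le(a|b)_c+E=E,\qquad
\min\{(u|v)_c,(v|a)_c\}\le(u|a)_c+E\le2E.
\]
Hence $(u|v)_c\le2E$. The other inequality follows because $(u|v)_c+(u|c)_v=d_W(v,c)\ge|h_w(v)|$.
\end{proof}

Two walls, possibly belonging to different pairs, \emph{cross} if each of the four combinations of their sides contains a marking.

\begin{proposition}\label{crossing}
If two walls cross and their domains are not disjoint, then the anchor of one of them is near the other.
\end{proposition}

\begin{proof}
Let the walls be $w,w'$, with domains $W,W'$, centers $c,c'$ and anchors $z,z'$. Suppose instead that $|h_w(z')|>5E$ and $|h_{w'}(z)|>5E$. Since the walls cross, some marking $x$ is separated from $z'$ by $w$ and from $z$ by $w'$. By \eqref{sep},
\begin{equation}\label{far}
d_W(x,z')>5E\qquad\text{and}\qquad d_{W'}(x,z)>5E.
\end{equation}

{\bf Case 1:} $W$ and $W'$ overlap. By Lemma~\ref{anchor} and \eqref{far}, both $d_W(x,\partial W')$ and $d_{W'}(x,\partial W)$ exceed $4E$. This contradicts Behrstock's inequality.

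\smallskip
By symmetry we may now assume $W'\subsetneq W$ or $W'=W$. Put $v=\pi_W(\partial W')$ in the first case and $v=c'$ in the second. Either way $d_W(v,z')\le E$. So $|h_w(v)|>4E$, and $v$ is on the same side of $w$ as $z'$, which is the side opposite to $x$. Lemma~\ref{center} gives, in $\CC(W)$,
\begin{equation}\label{behind}
(x|c)_v>2E.
\end{equation}

{\bf Case 2:} $W'\subsetneq W$. Since $d_W(c,z)\le E$, inequality \eqref{behind} gives $(x|z)_{\partial W'}>E$. By the bounded geodesic image theorem $d_{W'}(x,z)\le E$, contradicting \eqref{far}.

{\bf Case 3:} $W'=W$. Since $d_W(c,z)\le E$, we have $|h_{w'}(c)|>4E$, and $w'$ separates $c$ from $x$. Lemma~\ref{center} for $w'$ gives $(x|c)_{c'}\le2E$, contradicting \eqref{behind}.
\end{proof}

Call a list of walls $w_1,\dots,w_m$ \emph{generic} if the anchor of $w_i$ is not near $w_k$ whenever $i\ne k$.

\begin{corollary}\label{pieces}
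Let $w_1,\dots,w_m$ be generic. If $N$ markings are such that every two are separated by some $w_i$, then $N\le(m+1)^r$.
\end{corollary}

\begin{proof}
Assign to each of the markings $x$ the set $\{i:h_{w_i}(x)>0\}$. These $N$ sets are distinct. If they shattered a set of $r+1$ indices, the corresponding walls would cross pairwise. By Proposition~\ref{crossing} we would then have $r+1$ pairwise disjoint domains, which is impossible. Now apply Theorem~\ref{sauer}.
\end{proof}

\section{The dimension theorem}\label{dimension}

The upper bound in the Dimension Theorem will come from the following statement.

\begin{theorem}\label{remetrize}
Every compact subset of $\AM$ is homeomorphic to a metric space of Hausdorff dimension at most $r$.
\end{theorem}

\subsection{Sampling and dimension}

\begin{lemma}\label{sampling}
Let $N\ge2$, $0<\ep<1$ and $m=\lceil2\ep^{-1}\log N\rceil$. Suppose that there are markings $x^1,\dots,x^N$ and a finitely supported probability distribution on walls such that
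\begin{enumerate}
\item for each $k\ne l$, a random wall separates $x^k$ from $x^l$ with probability at least $\ep$;
\item for each marking $z$, the probability that $z$ is near a random wall is at most $1/(2m^2)$.
\end{enumerate}
Then $N\le(m+1)^r$.
\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_m$ independently from the distribution. The probability that some pair $x^k,x^l$ is separated by none of them is at most $\binom N2e^{-\ep m}<\frac12$. For $i\ne k$, conditioning on $w_i$ shows that its anchor is near $w_k$ with probability at most $1/(2m^2)$. So the list fails to be generic with probability at most $\frac12$. Some outcome avoids both events, and Corollary~\ref{pieces} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{remetrize}]
Let $Z\subset\AM$ be compact, with more than one point. Let $(\seq a^j,\seq b^j)_{j\ge1}$ run through the pairs of distinct points of a countable dense subset of $Z$, with repetitions allowed. Fix representing sequences and set $\HH^j_n=\HH(a^j_n,b^j_n)$. By Lemma~\ref{count}(2),
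\begin{equation}\label{many}
\ulim|\HH^j_n|/s_n\ge d(\seq a^j,\seq b^j)/A>0.
\end{equation}
In particular $\ulim|\HH^j_n|=\infty$ for each $j$. Define
\[
\rho_j(\seq x,\seq y)=\ulim
\frac{\#\{w\in\HH^j_n:\ w\text{ separates }x_n\text{ from }y_n\}}{|\HH^j_n|}.
\]
This is symmetric and satisfies the triangle inequality. By Lemma~\ref{count}(1) and \eqref{many},
\begin{equation}\label{lip}
\rho_j(\seq x,\seq y)\le AB\,\frac{d(\seq x,\seq y)}{d(\seq a^j,\seq b^j)}.
\end{equation}
So $\rho_j$ is a well-defined continuous pseudometric on $Z$. It is bounded by $1$, and $\rho_j(\seq a^j,\seq b^j)=1$. Let
\[
\rho=\sum_{j\ge1}2^{-j}\rho_j,
\]
again a continuous pseudometric. Given $\seq x\ne\seq y$ in $Z$, there is a $j$ with
\[
AB\bigl(d(\seq x,\seq a^j)+d(\seq y,\seq b^j)\bigr)<d(\seq a^j,\seq b^j).
\]
Then $\rho_j(\seq x,\seq y)>0$, by \eqref{lip} and the triangle inequality. Thus $\rho$ is a metric. Since $Z$ is compact, the identity $(Z,d)\to(Z,\rho)$ is a homeomorphism.

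It remains to bound the Hausdorff dimension of $(Z,\rho)$. Let $0<\ep<1$, and let $\seq x^1,\dots,\seq x^N\in Z$ have pairwise $\rho$-distances greater than $\ep$, with $N\ge2$. Choose $J$ so that their distances for $\sum_{j\le J}2^{-j}\rho_j$ still exceed $\ep$. For $\omega$-a.e.\ $n$ the sets $\HH^1_n,\dots,\HH^J_n$ are nonempty, and we choose a random wall as follows: pick $j\le J$ with probability proportional to $2^{-j}$, and then pick a wall of $\HH^j_n$ uniformly.

For $\omega$-a.e.\ $n$, hypothesis (1) of Lemma~\ref{sampling} holds for $x^1_n,\dots,x^N_n$, by the choice of $J$. So does hypothesis (2). Indeed, by Lemma~\ref{near} the probability in question is at most $B/\min_{j\le J}|\HH^j_n|$, which tends to $0$ along $\omega$, whereas $m$ does not depend on $n$. Therefore
\[
N^{1/r}\le m+1\le\ep^{-1}(2+2\log N).
\]

Fix $s>r$. There is a constant $D\ge1$, depending only on $r$ and $s$, with $2+2\log N\le DN^{1/r-1/s}$ for all $N\ge1$. Hence $N\le(D/\ep)^s$. Taking a maximal collection of points as above, we see that $(Z,\rho)$ is covered by at most $(D/\ep)^s$ closed balls of radius $\ep$. As $\ep$ was arbitrary, its Hausdorff dimension is at most $s$, and this holds for every $s>r$.
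\end{proof}

\subsection{Proof of the dimension theorem}

By Theorems~\ref{remetrize} and~\ref{szpilrajn}, compact subsets of $\AM$ have topological dimension at most $r$.

The passage to a locally compact subset $Y$ is standard, and works for each of the three classical dimensions $\operatorname{ind}$, $\operatorname{Ind}$ and $\dim$; see \cite[Theorem 5.1.27 and Chapter 7]{Eng}. Being metrizable and locally compact, $Y$ is a disjoint union of open $\sigma$-compact subsets. Each of these is separable, so the three dimensions agree on it, and they are at most $r$ by the countable sum theorem. The same bound then holds for the disjoint union $Y$.

In the other direction, the Dehn twists about a pants decomposition generate an undistorted copy of $\Z^r$, by Farb--Lubotzky--Minsky \cite{FLM}. Its orbits through the basepoints can be taken uniformly quasi-isometrically embedded: translate one fixed orbit to within bounded distance of each $o_n$. The ultralimit is a bi-Lipschitz copy of $\R^r$ in $\AM$. So the largest dimension of a locally compact subset is exactly $r=3g-3+p$, which by \cite{BLM} is the largest rank of an abelian subgroup. \qed

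\medskip
The Rank Theorem follows. We have just recalled that $\Z^r$ embeds quasi-isometrically. Conversely, a quasi-isometric embedding of $\Z^k$ induces a bi-Lipschitz embedding of $\R^k$ in an asymptotic cone, and so $k\le r$.

\section{Teichm\"uller space}\label{pants}

By a theorem of Brock \cite{Bro}, Teichm\"uller space with the Weil--Petersson metric is quasi-isometric to the pants graph $\PP$ of $S$. In this section we replace $\MM$ by $\PP$ and allow only non-annular domains.

The projection of a marking to a non-annular domain depends only on its base. Every pants decomposition is the base of a marking, and adjacent pants decompositions are the bases of adjacent markings. So Theorem~\ref{background thm}(1)--(4) and Lemma~\ref{anchor} carry over to $\PP$. The distance formula, Theorem~\ref{background thm}(5), holds in $\PP$ with the sum restricted to non-annular domains; see \cite[\S8]{MM2} and \cite{Bro}.

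Nothing else about $\MM$ was used in Sections~\ref{walls} and~\ref{crossings}, or in the upper bound of Section~\ref{dimension}. Hence locally compact subsets of asymptotic cones of $\PP$ have dimension at most $r$, where $r$ now denotes the largest size of a family of pairwise disjoint non-annular domains.

Consider such a family, of size $r$. The essential boundary curves of its members cut $S$ into at least $r$ pieces, so they represent at least $r-1$ isotopy classes. Adding an essential curve from the interior of each member gives a multicurve with at least $2r-1$ components. Thus $2r-1\le3g-3+p$, that is,
\[
r\le\left\lfloor\frac{3g+p-2}{2}\right\rfloor.
\]
Brock and Farb \cite{BF} construct quasi-flats of dimension $\lfloor(3g+p-2)/2\rfloor$ in $\PP$. Since $\MCG(S)$ acts coboundedly on $\PP$, these give bi-Lipschitz flats of that dimension in every asymptotic cone. The upper bound is therefore attained, and the statement about geometric rank follows as before. \qed

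\end{document}
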